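\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\nab}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\io}{\int_\Omega}
\newcommand{\bo}{\partial\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}

\title{A short proof of the Ginzburg-Landau vortex motion law with pinning and strong applied currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
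Serfaty and Tice found the limiting motion, as $\ep\to0$, of finitely many vortices under the gauged complex Ginzburg-Landau flow with pinning and with boundary currents of size $|\log\ep|$. We give a short proof of their theorem. We subtract from the energy the vorticity, tested against a function that travels with the solution of the limiting ODE. A single Gronwall inequality for the difference yields the energy bound, the absence of excess energy and the motion law together. The only result of Ginzburg-Landau theory used in the proof is the interior product estimate of Sandier and Serfaty. We also bound the work done by the current near the boundary, where that estimate does not apply.
\end{abstract}

\noindent{\bf keywords:} Ginzburg-Landau, vortex dynamics, pinning, applied current, modulated energy

\section{Introduction}

\subsection{The model}

Let $\Omega\subset\R^2$ be a smooth bounded domain with outer normal $\nu$ and tangent $\tau=\nu^\bot$, where $X^\bot=(-X_2,X_1)$. Put $L=|\log\ep|$. We consider smooth solutions of
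\begin{equation}\label{tdgl}
\begin{cases}
(\alpha+i\beta L)(\dt u+i\Phi u)=\Delta_Au+\ep^{-2}u(b-|u|^2)&\text{in }\Omega,\\
\sigma(\dt A+\nab\Phi)=\nab^\bot\curl A+(iu,\nab_Au)&\text{in }\Omega,\\
\curl A=LH,\qquad \nab_Au\cdot\nu=iuL\,J\cdot\nu&\text{on }\bo.
\end{cases}
\end{equation}
The unknowns are the complex order parameter $u$ of a superconductor and the magnetic and electric potentials $A$ and $\Phi$. We write $\nab_A=\nab-iA$, and $(\cdot,\cdot)$ is the real inner product of $\mathbb C$. The constants $\alpha,\sigma>0$ and $\beta\in\R$ are fixed. So are the smooth function $b:\bar\Omega\to(0,\infty)$, which describes the impurities, and the smooth boundary data $H$ and $J$, which describe the applied field and current. The current feeds energy into the sample, so even a bound of order $L$ on the energy has to be proved.

\subsection{Previous work}

Vortex motion under the heat flow without gauge was first derived by Lin \cite{lin} and Jerrard-Soner \cite{js_dyn}. Tice \cite{tice} treated boundary currents much weaker than $L$. He introduced the change of unknowns that moves the current into the bulk, and he controlled the energy growth with the product estimate of \cite{ss_prod}.

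Theorem \ref{main} below is due to Serfaty and Tice \cite[Theorem 1.1]{st}. Their proof first establishes compactness of the vector potential, a short-time energy bound, and the existence of $H^1$ vortex paths. It then passes to the limit in the energy, stress, momentum and dissipation densities, and decomposes each limit with respect to the vorticity. The pieces are identified by localization and by a Gronwall argument for the excess energy.

Our proof is closest to the modulated energy method, used for a diverging number of vortices in the plane by Serfaty \cite{serf_mf} and, with pinning and forcing, by Duerinckx-Serfaty \cite{ds}. From these works we take two ideas: to subtract $\frac L2\int b\mu$ from the energy, $\mu$ being the vorticity, and to add the stress-energy identity to the energy identity so as to complete a square. We also test $\mu$ against a function whose modulus decreases quadratically away from the limiting object. This device comes from the stability estimates of Jerrard-Smets \cite{jsm} and Fischer-Laux-Simon \cite{fls} for geometric flows.

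\subsection{Main result and interpretation}

As in \cite{st}, let $\phi_0$ and $h_0$ solve
\begin{align*}
-\sigma\Delta\phi_0+\alpha b\phi_0&=0\ \text{ in }\Omega,& \sigma\partial_\nu\phi_0&=bJ\cdot\nu-\partial_\tau H\ \text{ on }\bo,\\
-\diverge\frac{\nab h_0}{b}+h_0&=-\sigma\nab^\bot\frac1b\cdot\nab\phi_0\ \text{ in }\Omega,& h_0&=H\ \text{ on }\bo.
\end{align*}
The field $Z:=(\sigma\nab\phi_0-\nab^\bot h_0)/b$ then satisfies
\begin{equation}\label{Z}
\diverge(bZ)=\alpha b\phi_0,\qquad \curl Z=-h_0,\qquad Z\cdot\nu=J\cdot\nu\ \text{ on }\bo.
\end{equation}
Let $\psi_0$ solve $\Delta\psi_0=\diverge Z$ with $\partial_\nu\psi_0=J\cdot\nu$, and set $X_0=\nab\psi_0-Z$.\footnote{Thus $\diverge X_0=0$, $\curl X_0=h_0$ and $X_0\cdot\nu=0$. If $\Omega$ is simply connected, as is implicit in \cite[Lemma 2.3]{st}, this means that $X_0=\nab^\bot\xi_0$ with $\Delta\xi_0=h_0$ and $\xi_0|_{\bo}=0$, which is the definition in \cite{st}. With our definition no topological assumption is needed.} We work in the gauge $\Phi=L\phi_0$, with the unknowns
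\[
v=\frac{u}{\sqrt b}\,e^{-iL\psi_0},\qquad B=A-LX_0 .
\]
The index $\ep$ is omitted. We write $D=\nab-iB$, $D_\xi=\xi\cdot D$, and
\[
q=1-|v|^2,\qquad h=\curl B,\qquad j=(iv,Dv),\qquad \mu=\curl(j+B).
\]
The energy density and the energy are
\[
e=\frac b2|Dv|^2+P+\frac{h^2}2,\quad\text{where }P=\frac{b^2q^2}{4\ep^2},\qquad F=\io e .
\]
The modified energy of \cite{st} is
\[
\tilde F=F+\frac12\io bfq-\frac14\int_{\bo}q\,\partial_\nu b,\qquad f=\frac{\Delta\sqrt b}{\sqrt b}-L^2|Z|^2+\beta L^2\phi_0 .
\]

\begin{thm}\label{main}
Let $(u,A,\Phi)$ be a family of solutions of \eqref{tdgl} in the gauge $\Phi=L\phi_0$. Suppose that there are distinct points $a_1^0,\dots,a_n^0\in\Omega$ and degrees $d_i=\pm1$ such that, as $\ep\to0$,
\begin{equation}\label{wp}
\mu(0)\to2\pi\sum_{i=1}^nd_i\delta_{a_i^0}\ \text{ in }\mathcal D'(\Omega),\qquad \frac{\tilde F(0)}L\to\pi\sum_{i=1}^nb(a_i^0).
\end{equation}
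Let the smooth curves $a_i$ solve
\begin{equation}\label{law}
\alpha\dot a_i+d_i\beta\dot a_i^\bot=-2d_iZ^\bot(a_i)-\nab\log b(a_i),\qquad a_i(0)=a_i^0,
\end{equation}
and let $T_*\in(0,\infty]$ be the first time at which two of them meet or one reaches $\bo$. Then, locally uniformly in $t\in[0,T_*)$,
\begin{equation}\label{concl}
\mu(t)\to2\pi\sum_{i=1}^nd_i\delta_{a_i(t)}\ \text{ in }\mathcal D'(\Omega),\qquad \frac{\tilde F(t)}L\to\pi\sum_{i=1}^nb(a_i(t)).
\end{equation}
\end{thm}

Since $Z^\bot=\nab^\bot\psi_0-X_0^\bot$, \eqref{law} is the law of \cite{st}. Its two terms are the Lorentz force and the pinning force. When $F\le CL$, the vorticities are precompact in $(C_0^{0,\gamma}(\Omega))^*$ for $0<\gamma\le1$ \cite[Chapter 6]{ss_book}, so their convergence may equally be read in these norms.

\subsection{Method of the proof}

We solve \eqref{law} first. We then choose a function $s(x,t)$ with $|s|\le1$ that equals $d_i(1-|x-a_i(t)|^2)$ near $a_i(t)$, and study
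\begin{equation}\label{Edef}
\E(t)=\frac{\tilde F(t)}L-\frac12\io b\,s\,\mu .
\end{equation}
A vortex of degree $d_i$ at a point $y$ near $a_i$ contributes at least $\pi b(y)|y-a_i|^2$ to $\E$. So $\E$ measures the error in the positions as well as the excess energy. We prove that $\E(t)\le o(1)+\Lambda\int_0^t\E$. The law \eqref{law} is used once, to make the error terms vanish at $a_i$ to the right order, and a $2\times2$ determinant then bounds them by $\E$.

As the paths are smooth and known in advance, we need neither the quantization of the vorticity nor any limiting energy or stress measure. The energy bound on a whole interval $[0,T]$, $T<T_*$, is an output of the Gronwall inequality. The estimates are gauge invariant, so no compactness of $B$ is needed either.

One further point concerns the boundary. The energy identity contains the term $L\io bZ\cdot V$, where $V$ is the velocity part of the space-time Jacobian, and $Z$ need not vanish on $\bo$. In \cite[Proposition 4.4]{st} the product estimate is used up to $\bo$. It is, however, an estimate for compactly supported fields, and for general configurations it fails without this restriction (Remark \ref{counter}). Section \ref{sec_bdry} therefore treats the boundary by means of the equation. It has no counterpart in \cite{st} and serves no other purpose.

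Section \ref{sec2} records the equations and two identities, and Section \ref{sec3} the estimates on the Jacobian. We prove the Gronwall inequality in Section \ref{sec4} and the theorem in Section \ref{sec5}. We abbreviate $\|\cdot\|_{L^p(\Omega)}$ to $\|\cdot\|_p$, and we set $U_r=\{x\in\Omega:\dist(x,\bo)<r\}$.

\section{Reformulating the equations}\label{sec2}

The computations of this section are those of \cite{tice,st}. Define
\[
\N_v=D\cdot(bDv)+\ep^{-2}b^2qv,\qquad \N_B=\nab^\bot h+bj,\qquad \kappa=-\tfrac12\partial_\nu\log b .
\]
We have $\nab_Au=\sqrt b\,e^{iL\psi_0}(D+\frac12\nab\log b+iLZ)v$. When this is inserted in \eqref{tdgl}, the terms $i\alpha L\phi_0v$ and $iLv\diverge(bZ)/b$ cancel by \eqref{Z}. Using also the definition of $Z$, we obtain
\begin{gather}
\N_v=(\alpha+i\beta L)b\,\dt v-2iLb\,D_Zv-bfv,\qquad \N_B=\sigma\dt B+LqbZ\qquad\text{in }\Omega,\label{eq}\\
h=0,\qquad D_\nu v=\kappa v\qquad\text{on }\bo.\label{bc}
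\end{gather}

Set $j_0=(iv,\dt v)$ and $V=\nab j_0-\dt(j+B)$. Then $\dt\mu+\curl V=0$, so for every smooth $\varphi$ vanishing near $\bo$,
\begin{equation}\label{cont}
\frac d{dt}\io\varphi\mu=\io\dt\varphi\,\mu+\nab^\bot\varphi\cdot V .
\end{equation}
Let $G$ be the matrix with entries $(D_kv,D_lv)$, and let $S=bG-(e-h^2)I$ be the stress-energy tensor. For any smooth $(v,B)$, the product rule and the commutators $[\dt,D]=-i\dt B$ and $[D_1,D_2]=-ih$ give
\begin{gather}
\mu=2(iD_1v,D_2v)+qh,\qquad V=2(iDv,\dt v)-q\,\dt B,\label{muV}\\
\dt e=\diverge\big(b(\dt v,Dv)\big)+\curl(h\,\dt B)-(\N_v,\dt v)-\N_B\cdot\dt B,\label{dte}\\
\diverge S=(\N_v,Dv)-h\,\N_B^\bot-\Big(\frac b2|Dv|^2+2P\Big)\nab\log b.\label{divS}
\end{gather}

\begin{lem}
Solutions of \eqref{eq}--\eqref{bc} satisfy
\begin{equation}\label{energy}
\frac{d\tilde F}{dt}=-\io\big(\alpha b|\dt v|^2+\sigma|\dt B|^2\big)+L\io bZ\cdot V
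\end{equation}
and
\begin{multline}\label{stress}
\diverge S=\alpha b(\dt v,Dv)-\sigma h\,\dt B^\bot-Lb\Big(\frac\beta2V+\mu Z^\bot\Big)\\
-\Big(\frac b2|Dv|^2+2P\Big)\nab\log b+\frac b2\big(f\nab q-\beta Lq\,\dt B\big).
\end{multline}
\end{lem}

\begin{proof}
By \eqref{eq} and \eqref{muV},
\[
(\N_v,\dt v)+\N_B\cdot\dt B=\alpha b|\dt v|^2+\sigma|\dt B|^2-LbZ\cdot V+\tfrac12bf\,\dt q .
\]
Now integrate \eqref{dte}. By \eqref{bc} the boundary flux is $\frac14\int_{\bo}\dt q\,\partial_\nu b$, and \eqref{energy} follows. For \eqref{stress}, insert \eqref{eq} in \eqref{divS} and use $2(i\dt v,Dv)=-V-q\,\dt B$ and $2(iD_Zv,Dv)=(\mu-qh)Z^\bot$.
\end{proof}

\begin{lem}\label{compare}
For any smooth $(v,B)$ we have $\int_{\bo}|q|+|\tilde F-F|\le C\sqrt\ep\,(1+F)$.
\end{lem}

\begin{proof}
We have $\|q\|_2\le C\ep\sqrt F$ and $|f|\le CL^2$, which bounds the bulk term. Integration along normals gives $\int_{\bo}|q|\le C\int_{U_\ep}(|q|/\ep+|v||Dv|)$. We conclude by Cauchy-Schwarz, since $|U_\ep|\le C\ep$ and $\int_{U_\ep}|v|^2\le C\ep(1+\sqrt F)$.
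\end{proof}

\section{Estimates on the Jacobian}\label{sec3}

Fix $T,K>0$. In this section $(v,B)$ solves \eqref{eq}--\eqref{bc}, and $T_\ep\in[0,T]$ are times such that
\begin{equation}\label{H1}
F(t)+\int_0^t\!\io\big(|\dt v|^2+|\dt B|^2\big)\le KL\qquad\text{for }0\le t\le T_\ep .
\end{equation}
Terms $o(1)$ are uniform in $t\in[0,T_\ep]$. A \emph{test} function or field is smooth on $\bar\Omega\times[0,T]$, independent of $\ep$, and zero near $\bo$.

\subsection{In the interior}

We use the product estimate of Sandier and Serfaty in the following form. It involves neither a gauge nor an equation.

\begin{thm}[{\cite[Theorem 1]{ss_prod}}]\label{prod}
Let $O\subset\R^k$, $k\ge2$, be a smooth bounded domain, and let $w_\ep\in H^1(O;\mathbb C)$ satisfy $\int_O|\nab w_\ep|^2+\ep^{-2}(1-|w_\ep|^2)^2\le CL$. Along a subsequence, the two-forms $d(iw_\ep,dw_\ep)$ converge in $(C_c^{0,\gamma}(O))^*$, for all $0<\gamma\le1$, to a measure-valued form $\J_*$. For all continuous, compactly supported vector fields $\xi,\eta$,
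\[
\frac12\Big|\int_O\J_*(\xi,\eta)\Big|\le\liminf_{\ep\to0}\frac1L\|\xi\cdot\nab w_\ep\|_{L^2(O)}\|\eta\cdot\nab w_\ep\|_{L^2(O)} .
\]
\end{thm}

A gauge field can be added by working on small balls.

\begin{lem}\label{gauged}
Let $O\subset\R^k$ be open, $k\in\{2,3\}$. Let the Lipschitz functions $v$ and one-forms $B$ satisfy $\int_O|Dv|^2+\ep^{-2}q^2+|dB|^2\le CL$, where $D=d-iB$, and put $\J=d\big((iv,Dv)+B\big)$. Let $\xi,\eta$ be vector fields, possibly depending on $\ep$, that are bounded in $W^{1,\infty}$ and supported in a fixed compact subset of $O$. Then
\[
\int_O\J(\xi,\eta)\le\frac1L\int_O\big(|D_\xi v|^2+|D_\eta v|^2\big)+o(1).
\]
\end{lem}

\begin{proof}
Fix a small $\rho>0$. Cover the compact set by finitely many balls $O_l\subset O$ of radius $\rho$, with overlap bounded independently of $\rho$, and choose $\zeta_l\in C_c^\infty(O_l)$ with $\sum\zeta_l^2=1$ on that set. Both integrands are gauge invariant, so in $O_l$ we may use the Coulomb gauge $\diverge B=0$, $B\cdot\nu=0$. In this gauge $\|B\|_{L^2(O_l)}+\rho\|\nab B\|_{L^2(O_l)}\le C\rho\|dB\|_{L^2(O_l)}$. As $H^1\subset L^4$,
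\[
\int_{O_l}|dv-Dv|^2=\int_{O_l}(1-q)|B|^2\le C\rho^2\int_{O_l}|dB|^2+o(1).
\]
Moreover $\J-d(iv,dv)=d(qB)$, and $qB\to0$ in $L^1(O_l)$.

Arguing along subsequences, we may assume that $\xi$ and $\eta$ converge in $C^{0,1/2}$. Theorem \ref{prod}, applied to the limits of $\zeta_l\xi$ and $\zeta_l\eta$, and Young's inequality give
\[
\int\zeta_l^2\J(\xi,\eta)\le\frac{1+\rho}L\int\zeta_l^2\big(|D_\xi v|^2+|D_\eta v|^2\big)+\frac{C\rho}L\int_{O_l}|dB|^2+o(1).
\]
Sum over $l$, let $\ep\to0$, and then let $\rho\to0$.
\end{proof}

\begin{cor}
Assume \eqref{H1}. Let $Q$ be a smooth field of positive definite symmetric matrices on $\bar\Omega\times[0,T]$, and let $c$ be a test function with $c^2\le\det Q$. Then at each time $t\le T_\ep$,
\begin{equation}\label{static}
\io c\,\mu\le\frac1L\io Q:G+o(1).
\end{equation}
If $Y$ is a test field and $w:\bar\Omega\to(0,\infty)$ is smooth, then for $t\le T_\ep$,
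\begin{equation}\label{dynamic}
\int_0^t\!\io w\,Y\cdot V\le\frac1L\int_0^t\!\io w\big(|D_Yv|^2+|\dt v|^2\big)+o(1).
\end{equation}
\end{cor}

\begin{proof}
We let $t=t_\ep\le T_\ep$ be arbitrary, which gives the uniformity. Let $0\le\zeta\le1$ be a cutoff in $\Omega$ equal to $1$ on the supports of $c$ and $Y$. For \eqref{static}, apply Lemma \ref{gauged} in $\Omega$, taking for $\xi$ and $\eta$ the two columns of $Q^{1/2}$ multiplied by $\zeta$ and by $c/\sqrt{\det Q}$, respectively.

For \eqref{dynamic}, extend $v$, $B$ and $Y$ from $[0,t]$ so that they are constant in time on each side of this interval. On $\Omega\times(-1,T+1)$ we have $\J=\mu\,dx_1\wedge dx_2+\sum_kV_k\,dx_k\wedge dt$. Apply the lemma to $\xi=\zeta\sqrt w\,(Y,0)$ and $\eta=\zeta\sqrt w\,(0,0,1)$, both multiplied by a time cutoff equal to $1$ on $[0,t]$ and supported in $[-\delta,t+\delta]$. Outside $[0,t]$ we have $V=0$ and $\dt v=0$, so these times add only $O(\delta)$ to the right side. Let $\delta\to0$.
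\end{proof}

\subsection{Near the boundary}\label{sec_bdry}

\begin{remark}\label{counter}
The bound \eqref{H1} alone does not give \eqref{dynamic} for fields that reach $\bo$. Near a flat boundary $\{x_2=0\}$, take $B=0$ and $v=g((x_1-t)/\ep,x_2/\ep)$, where $g-1\in C_c^\infty(\R^2;\mathbb C)$ and $\int_{x_2>0}\det\nab g\ne0$. Then $F$ and $\io|\dt v|^2$ stay bounded, while $\io V_2$ is a nonzero constant.
\end{remark}

We exclude such behavior by a clearing-out argument based on the Pohozaev identity, as in \cite{bbh,struwe}. As in \cite{serf_coll}, the flow is viewed as a perturbed elliptic equation at the times when its velocity is not too large. In this subsection $a\lesssim a'$ means $a\le CL^Ca'$, and $r>0$ is fixed.

\begin{lem}\label{clear}
There is $\delta_0=\delta_0(\Omega,b)\in(0,1)$ with the following property. Suppose that $(v,B)$ is smooth on $\bar\Omega$, satisfies \eqref{bc}, and obeys
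\[
F+\|\N_v\|_2+\|\N_B\|_2\lesssim1,\qquad \int_{U_{3r}}e\le\delta_0L .
\]
Then for small $\ep$ we have $|q|\le\frac12$ in $U_{2r}$ and $\int_{U_{\sqrt\ep}}|Dv|^2\lesssim\ep^{1/4}$.
\end{lem}

\begin{proof}
Note that $\|q\|_2\lesssim\ep$ and $\|v\|_4\lesssim1$. Hence $\|h\|_4\le C\|\nab h\|_{4/3}=C\|\N_B-bj\|_{4/3}\lesssim1$. Also $|S|\le Ce$, and $\|\diverge S\|_1\lesssim1$ by \eqref{divS}.

\emph{Step 1: the potential energy.} We use the identity
\[
\io S:\nab\xi=\int_{\bo}S\nu\cdot\xi-\io\xi\cdot\diverge S
\]
twice. First let $\xi$ be a smooth extension of $\nu$. Since $S\nu\cdot\nu=b\kappa^2|v|^2-e$ on $\bo$, Lemma \ref{compare} gives $\int_{\bo}e\lesssim1$.

Next let $x_0\in U_{2r}$ and $\xi=\phi(|x-x_0|)(x-x_0)$, where $\phi(\rho)$ equals $1$ for $\rho\le2\ep$, vanishes for $\rho\ge2\sqrt\ep$, and is affine in $\log\rho$ in between. As $|\xi|\le2\sqrt\ep$, the right side of the identity is $o(1)$. We have $\tr S=h^2-2P$, $|\rho\phi'|\le2/L$ and $\io\phi h^2\le C\sqrt\ep\|h\|_4^2=o(1)$. Therefore
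\begin{equation}\label{pot}
\int_{\Omega\cap\{|x-x_0|<2\ep\}}P\le\frac CL\int_{U_{3r}}e+o(1)\le C\delta_0 .
\end{equation}

\emph{Step 2: the modulus.} After a gauge change near $x_0$ we may assume there that $B=\nab^\bot g$, where $\Delta g=h$ in $\Omega$ and $g=0$ on $\bo$. Then $|B|\le C\|h\|_4\lesssim1$, the boundary condition reads $\partial_\nu v=\kappa v$, and
\[
\Delta v+\ep^{-2}bqv=b^{-1}(\N_v-\nab b\cdot Dv)+2iB\cdot Dv-|B|^2v .
\]
The right side is $\lesssim1$ in $L^2$. Consider $\tilde v(y)=v(x_0+\ep y)$ on the part of the rescaled domain where $|y|<2$. By \eqref{pot}, $\tilde v$ is bounded in $L^4$, and so $\Delta\tilde v$ is bounded in $L^{4/3}$. The rescaled boundaries are uniformly smooth. The local $L^p$ estimate for the Robin problem \cite{adn} thus bounds $\tilde v$ in $W^{2,4/3}\subset C^{0,1/2}$ where $|y|<1$. Hence $1-|\tilde v|^2$ is bounded in $C^{0,1/2}$ there, while its squared $L^2$ norm is at most $C\delta_0$. It follows that
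\begin{equation}\label{qsmall}
|q|\le C\delta_0^{1/6}\quad\text{in }U_{2r},\qquad C=C(\Omega,b),
\end{equation}
and this is at most $\frac12$ if $\delta_0$ is small.

\emph{Step 3: the thin layer.} Let $\zeta$ be a cutoff equal to $1$ on $U_r$ and to $0$ outside $U_{2r}$, and let $w=\zeta j$. By \eqref{bc}, $w\cdot\nu=0$. The Hodge decomposition and the $L^p$ estimates for the Laplacian then give
\[
\|w\|_4\le C(\Omega)\big(\|w\|_2+\|\diverge w\|_2+\|\curl w\|_{W^{-1,4}}\big).
\]
In $U_{2r}$ we have $\diverge(bj)=(iv,\N_v)$ and $\curl(j/|v|^2)=-h$. So $w$, $\diverge w$ and $\curl(w/|v|^2)$ are $\lesssim1$ in $L^2$. Write $\curl w=\curl(w/|v|^2)-\curl(qw/|v|^2)$. By \eqref{qsmall} the last term contributes at most $C\delta_0^{1/6}\|w\|_4$, which is absorbed if $\delta_0$ is small. Thus $\|w\|_4\lesssim1$.

Finally, $q$ satisfies
\[
-\tfrac12\diverge(b\nab q)+\ep^{-2}b^2|v|^2q=b|Dv|^2+(v,\N_v),\qquad \partial_\nu q=-2\kappa|v|^2 .
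\]
Since $|v|^2|Dv|^2=\frac14|\nab q|^2+|j|^2$, we have $|q||Dv|^2\le\frac14|\nab q|^2+2|q||j|^2$ in $U_{2r}$. Multiplying the equation by $\zeta^2q$ and using Lemma \ref{compare}, we find
\[
\frac14\io b\zeta^2|\nab q|^2\le C\|q\|_2\big(\|w\|_4^2+\|\N_v\|_2+\|Dv\|_2\big)+C\int_{\bo}|q|\lesssim\sqrt\ep .
\]
Hence $\int_{U_{\sqrt\ep}}|Dv|^2\lesssim\sqrt\ep+|U_{\sqrt\ep}|^{1/2}\|w\|_4^2\lesssim\ep^{1/4}$.
\end{proof}

\begin{prop}\label{bdry}
Assume \eqref{H1} and
\begin{equation}\label{H2}
\int_{U_{3r}}e(t)\le\delta_0L\qquad\text{for }0\le t\le T_\ep .
\end{equation}
If $R\in C^\infty(\bar\Omega;\R^2)$ vanishes in $\Omega\setminus U_r$, then $\int_0^t\io R\cdot V=o(1)$ for $t\le T_\ep$.
\end{prop}

\begin{proof}
We truncate the modulus, as is usual in Jacobian estimates. Let $\hat v=\gamma(|v|)v$, where $\gamma$ is smooth, $\gamma=1$ near $0$, and $\gamma(\rho)=1/\rho$ for $\rho\ge\frac12$. Define $\hat\jmath$, $\hat\jmath_0$ and $\hat V$ from $(\hat v,B)$. Then $\hat\jmath=\gamma^2j$ and $\hat\jmath_0=\gamma^2j_0$, so
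\[
|j-\hat\jmath|\le C|q||Dv|,\qquad |j_0-\hat\jmath_0|\le C|q||\dt v| .
\]
By \eqref{muV}, $\hat V=0$ where $|v|>\frac12$, and everywhere
\begin{equation}\label{crude}
|V|+|\hat V|\le C\big(|Dv||\dt v|+|q||\dt B|\big).
\end{equation}
Let $\theta=\min(1,\dist(\cdot,\bo)/\sqrt\ep)$. Since $V-\hat V=\nab(j_0-\hat\jmath_0)-\dt(j-\hat\jmath)$ and $\theta=0$ on $\bo$, integration by parts and \eqref{H1} give $\int_0^t\io\theta R\cdot(V-\hat V)=O(\sqrt\ep L)$. It remains to integrate in time the quantity
\[
\mathcal I=\io R\cdot\big((1-\theta)V+\theta\hat V\big).
\]
Put $N=\|\dt v\|_2+\|\dt B\|_2$. At times when $N>L^2$, \eqref{crude} gives $|\mathcal I|\le C\sqrt L\,N\le CL^{-3/2}N^2$. By \eqref{H1} these times contribute $O(L^{-1/2})$. At times when $N\le L^2$, Lemma \ref{clear} applies because of \eqref{eq}. Then $\hat V=0$ in $U_r$, and since $1-\theta$ vanishes outside $U_{\sqrt\ep}$, \eqref{crude} gives $|\mathcal I|\lesssim\ep^{1/8}$.
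\end{proof}

\section{Energy analysis}\label{sec4}

From now on we are in the setting of Theorem \ref{main}, and $T<T_*$ is fixed. Choose $r\in(0,\frac12)$ so that for $t\le T$ the discs of radius $2r$ about the points $a_i(t)$ are disjoint and lie in $\Omega\setminus U_{3r}$. Let $0\le\chi\le1$ be smooth, with $\chi(x)=1$ for $|x|\le r$ and $\chi(x)=0$ for $|x|\ge2r$. Put $\chi_i=\chi(x-a_i(t))$ and
\[
s=\sum_id_i\chi_i\,\big(1-|x-a_i|^2\big),\qquad W=\sum_i\chi_i\,\dot a_i,\qquad \omega=1-s^2 .
\]
Then
\begin{equation}\label{omega}
\min\big(r^2,\ \min_i|x-a_i|^2\big)\le\omega\le1 .
\end{equation}
Define $\E$ by \eqref{Edef}. By \eqref{wp}, $\E(0)=o(1)$.

The next lemma says which expressions $\E$ controls. It allows a trace-free part of size $\sqrt\omega$, in the spirit of the quantitative equipartition estimate of Kurzke-Spirn \cite{ks}.

\begin{lem}\label{coercive}
Assume \eqref{H1}. Let $m$ be a test function, and let $M=\lambda I+M^0$, with $\tr M^0=0$, be a smooth field of symmetric matrices on $\bar\Omega\times[0,T]$. Suppose that
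\begin{equation}\label{cond}
|M^0|^2+|m+s\lambda|\le C\omega .
\end{equation}
Then for every sufficiently large constant $\Lambda$ and all $t\le T_\ep$,
\[
\io\frac b2\Big(\frac{M:G}L+m\mu\Big)+\frac\Lambda L\io\Big(P+\frac{h^2}2\Big)\le\Lambda\E+o(1).
\]
In particular,
\begin{equation}\label{away}
0\le\frac1L\io\omega e\le C\E+o(1).
\end{equation}
\end{lem}

\begin{proof}
Put $\ell=\Lambda-\lambda$. For large $\Lambda$ the matrix $\Lambda I-M$ is positive definite, and
\[
\det(\Lambda I-M)-(\Lambda s+m)^2=\ell^2-\tfrac12|M^0|^2-\big(\ell s+(m+s\lambda)\big)^2\ge(\ell^2-C\ell-C)\,\omega\ge0 .
\]
So \eqref{static} applies with $Q=b(\Lambda I-M)$ and $c=b(\Lambda s+m)$. Since $\tilde F=F+o(1)$ by Lemma \ref{compare}, this is the stated inequality. For \eqref{away}, take $M=\omega I$ and $m=0$.
\end{proof}

\begin{prop}\label{gronwall}
Assume \eqref{H1} and \eqref{H2}. Then, uniformly for $t\le T_\ep$,
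\[
\E(t)\to0\qquad\text{and}\qquad\mathcal G(t):=\frac1{2L}\int_0^t\!\io\big(\alpha b|\dt v+D_Wv|^2+\sigma|\dt B|^2\big)\to0 .
\]
\end{prop}

\begin{proof}
Let $\vartheta$ be smooth, equal to $1$ near $\bo$ and to $0$ in $\Omega\setminus U_r$. Define a test field $Y$ and a test function $m$ by
\begin{equation}\label{Ydef}
\alpha Y=2(1-\vartheta)Z+\beta W-b^{-1}\nab^\bot(bs),\qquad m=2Z^\bot\cdot W-\dt s,
\end{equation}
and write $p=W\cdot\nab\log b$. We differentiate $\E$ using \eqref{energy} and \eqref{cont}. To the result we add $0=-\frac1L\io(S:\nab W+W\cdot\diverge S)$, with $\diverge S$ given by \eqref{stress}. This yields
\begin{align*}
\frac{d\E}{dt}={}&-\frac1L\io\Big(\alpha b|\dt v|^2+\alpha b(\dt v,D_Wv)+\sigma|\dt B|^2-\sigma h\,\dt B^\bot\cdot W\Big)\\
&+\io\Big(\frac{\alpha b}2Y+\vartheta bZ\Big)\cdot V+\io\frac b2m\mu+\frac1L\io\Big(p\Big(\frac b2|Dv|^2+2P\Big)-S:\nab W\Big)\\
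&+\frac1{2L}\io q\,\big(\diverge(bfW)+\beta Lb\,W\cdot\dt B\big).
\end{align*}
We integrate over $[0,t]$. The last line contributes $o(1)$ because $\|q\|_2\le C\ep\sqrt L$. So does the term $\vartheta bZ\cdot V$, by Proposition \ref{bdry}. We bound the term $\frac{\alpha b}2Y\cdot V$ by \eqref{dynamic}, and then use
\begin{gather*}
-|\dt v|^2-(\dt v,D_Wv)+\tfrac12|\dt v|^2=-\tfrac12|\dt v+D_Wv|^2+\tfrac12|D_Wv|^2,\\
h\,\dt B^\bot\cdot W\le\tfrac12|\dt B|^2+Ch^2 .
\end{gather*}
The outcome is
\begin{equation}\label{key}
\E(t)+\mathcal G(t)\le o(1)+\int_0^t\!\io\Big[\frac b2\Big(\frac{M:G}L+m\mu\Big)+\frac CL\Big(P+\frac{h^2}2\Big)\Big],
\end{equation}
where
\[
M=\alpha(W\otimes W+Y\otimes Y)+(p+\diverge W)I-\nab W-(\nab W)^{\mathsf T}.
\]

We claim that $M$ and $m$ satisfy \eqref{cond}. By \eqref{omega} it suffices to check this where $\rho:=|x-a_i(t)|<r$. There $W=\dot a_i$, $\vartheta=0$, $s=d_i(1-\rho^2)$ and $\dt s=-W\cdot\nab s$. Rotating \eqref{law} and multiplying by $d_i$ gives
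\[
\alpha d_i\dot a_i^\bot=2Z(a_i)+\beta\dot a_i-d_i\nab^\bot\log b(a_i)=\alpha Y(a_i),
\]
so that $Y=d_iW^\bot+O(\rho)$. Since $W\otimes W+W^\bot\otimes W^\bot=|W|^2I$, we get $M^0=O(\rho)$. Next, $\lambda=\frac\alpha2(|W|^2+|Y|^2)+p$, while the scalar product of the first equation of \eqref{Ydef} with $W^\bot$ gives $m=-\alpha Y\cdot W^\bot-sp$. Hence
\[
m+d_i\lambda=\frac{\alpha d_i}2\,|Y-d_iW^\bot|^2+(d_i-s)p=O(\rho^2).
\]
As $s-d_i=O(\rho^2)$, the claim follows.

Lemma \ref{coercive} now turns \eqref{key} into $\E(t)+\mathcal G(t)\le o(1)+\Lambda\int_0^t\E$. Since $\mathcal G\ge0$, Gronwall's lemma gives $\E+\mathcal G\le o(1)$. By \eqref{away} we also have $\E\ge-o(1)$, so both terms tend to $0$.
\end{proof}

\section{Dynamics}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of Section \ref{sec4} and set
\[
E_0=\pi n\max b,\qquad K=1+E_0+\frac{4TE_0\sup|W|^2}{\min b}.
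\]
For small $\ep$, the inequality \eqref{H1} is strict at $t=0$, by \eqref{wp} and Lemma \ref{compare}. So is \eqref{H2}, by \eqref{away} at $t=0$, because $\omega=1$ on $U_{3r}$. Let $T_\ep\in(0,T]$ be the largest time for which \eqref{H1} and \eqref{H2} hold. Proposition \ref{gronwall} and \eqref{away} give
\begin{equation}\label{small}
|\E(t)|+\mathcal G(t)+\frac1L\io\omega e(t)=o(1)\qquad\text{for }t\le T_\ep .
\end{equation}

We first prove \eqref{concl} on $[0,T_\ep]$. Let $c$ be a test function that vanishes along the curves $a_i$. By \eqref{omega}, $|c|\le\delta+C\omega/\delta$ for every $\delta>0$. Apply \eqref{static} to $\pm c$ with $Q=(\delta+C\omega/\delta)I$, use \eqref{small}, and let $\delta\to0$. This shows that
\begin{equation}\label{vanish}
\io c\,\mu(t)=o(1).
\end{equation}
Similarly, \eqref{dynamic} with $w=\delta$ and $Y=\pm\nab^\bot\chi_i/\delta$ gives $|\int_0^t\io\nab^\bot\chi_i\cdot V|\le K\delta+o(1)$ for every $\delta>0$. Together with \eqref{cont} and with \eqref{vanish} for $c=\dt\chi_i$, this yields
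\[
\io\chi_i\mu(t)=\io\chi_i\mu(0)+o(1)=2\pi d_i+o(1).
\]
For any test function $\varphi$, we take $c=\varphi-\sum_i\varphi(a_i(t),t)\chi_i$ in \eqref{vanish} and obtain
\[
\io\varphi\,\mu(t)=2\pi\sum_id_i\,\varphi(a_i(t),t)+o(1).
\]
The choice $\varphi=bs$, together with $\E=o(1)$, gives $\tilde F(t)/L=\pi\sum_ib(a_i(t))+o(1)$. Thus \eqref{concl} holds uniformly on $[0,T_\ep]$.

It remains to see that $T_\ep=T$. By what we have just proved and Lemma \ref{compare}, $F(t)\le(E_0+o(1))L$. Since $\mathcal G=o(1)$,
\[
\frac1L\int_0^t\!\io\big(|\dt v|^2+|\dt B|^2\big)\le\frac2L\int_0^t\!\io|D_Wv|^2+o(1)\le\frac{4TE_0\sup|W|^2}{\min b}+o(1).
\]
Also $\int_{U_{3r}}e(t)=o(L)$ by \eqref{small}. So for small $\ep$ both \eqref{H1} and \eqref{H2} are strict at $t=T_\ep$, and continuity in time forces $T_\ep=T$. As $T<T_*$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
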